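# One a priori estimate suffices: a short proof of the universal limit theorem in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Yang proved that an equation driven by a weakly geometric $p$-rough path in a Banach space, with $\mathrm{Lip}(\gamma)$ vector fields and $\gamma>p\ge1$, has a unique group-valued solution. They also proved Euler and log-ODE error bounds and an explicit Lipschitz estimate in all the data. We derive these results from a single a priori estimate for finite sequences. We apply it first to the equation, and then to a pair of equations, with both states and drivers measured in the norm $\max(|a|,|\tilde a|,|a-\tilde a|/\varepsilon)$.

## 1. Introduction

### Previous proofs

Lyons [12, 13] proved the universal limit theorem for geometric rough paths by rough integration and Picard iteration. Davie [8] gave a proof by discrete approximation for $p<3$, and Friz and Victoir [9] extended it to all $p$ in finite dimensions. Dimension-free Euler estimates were obtained in [6].

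The version treated here is that of Lyons and Yang [14]. Their proof has thirteen lemmas and three separate bisection arguments: one for boundedness, one for dependence on the initial value, and one for dependence on all the data.

The shortest earlier approach I know is Bailleul's [2, 3]. He shows that the log-ODE maps form an approximate flow in a $C^1$ norm and then applies a sewing theorem for flows. The note [3] treats Hölder drivers, $\mathrm{Lip}([p]+1)$ fields, the first level of the solution, and continuity in the driver. It indicates how to reach $\gamma>p$.

Brault and Lejay [7] and Lejay [11] develop nonlinear sewing further, obtaining Lipschitz flows from additional four-point conditions. Proofs by controlled paths at arbitrary order, such as those of Boedihardjo and Geng [5] and Gupta [10], require composition and integration theorems and their difference versions. Agabiti, Bonicelli and Zambotti [1] recently proved a priori bounds for finite-dimensional branched equations, deferring well-posedness to a companion paper.

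### What is new

The theorems are those of [14]; the proof is new. Its point is that **stability is the a priori estimate in a different norm**.

Lemma 3 says that a sequence with small total Euler error stays in a ball. Lemma 4 says that a pair of equations satisfies the hypotheses of Lemma 3, uniformly in $\varepsilon$, in a norm where staying in the ball means being $\varepsilon$-close. Since the drivers and the errors are renormed together with the states, this gives convergence of the scheme, uniqueness, and Lipschitz dependence on all the data.

The proof therefore has only one multiscale argument. It needs no rough integral, controlled paths, shuffle or tree combinatorics, dyadic decomposition, sewing theorem for flows, or derivative of a flow.

Several ingredients are borrowed.

- Lemma 3 combines Davie's induction [8] with Young's point removal [15].
- Comparison with the log-ODE comes from [2, 6, 14].
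- Axiom (S1) is that of Lejay's Newtonian maps, and Lemma 2 is a Hölder variant of his Taylor formula [11]. He also notes that the axiom passes to tangent maps.
- Rescaled differences of states occur in Lyons's Picard iteration [13, Ch. 5] and, for transport equations, in [4].

I have not found elsewhere the simultaneous renorming of states, drivers and errors.

Besides calculus and ODE theory in Banach spaces, we use two standard facts that already enter the statement. The set $\mathcal G$ below is a group, by the Baker–Campbell–Hausdorff formula. The $p$-th power of the $p$-variation of a continuous rough path is a *control*: it is continuous, superadditive and zero on the diagonal.

## 2. Statement

Fix $\gamma>p\ge1$ and put
$$N=[p],\qquad \kappa=\frac{N+1}{p},\qquad \beta=\min(\gamma-N,1).$$
For $\sigma\in(0,1]$, write $\sigma_k=1$ if $k<N$ and $\sigma_N=\sigma$. This defines $\beta_k$ in particular.

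Let $U,V$ be Banach spaces whose tensor powers are completed in admissible (permutation invariant, submultiplicative) norms. The truncated tensor algebra $\bigoplus_{k=0}^NU^{\otimes k}$ has norm $|a|=\sum_k|a^k|$. Superscripts on tensors denote homogeneous components, and we omit the sign $\otimes$.

Let $\mathcal T(U)$ be the group of elements with $a^0=1$. Let $\mathfrak g(U)$ be the closed Lie algebra generated by $U$. Then $\mathcal G(U)=\exp\mathfrak g(U)$ is a closed subgroup of $\mathcal T(U)$. For a group-valued path, set $X_{st}=X_s^{-1}X_t$ and
$$\|X\|_{p,[s,t]}^p=\sup_P\sum_i\Big(\sum_{k=1}^N|X^k_{t_it_{i+1}}|^{1/k}\Big)^p,$$
where $P=\{t_i\}$ runs over the partitions of $[s,t]$. The driver $X:[0,T]\to\mathcal G(V)$ is continuous and has finite $p$-variation.

For an integer $n\ge0$ and $\sigma\in(0,1]$, the norm $|\cdot|_{n+\sigma}$ of $\mathrm{Lip}(n+\sigma)$ is the maximum of the supremum norms of the derivatives of order at most $n$ and the $\sigma$-Hölder constant of the $n$-th derivative. Let $v\mapsto f_v$ be a bounded linear map from $V$ to the $\mathrm{Lip}(\gamma)$ vector fields on $U$, with norm $|f|_\gamma$.

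The case $f=0$ is trivial. Otherwise, replacing $f$ by $f/|f|_\gamma$ and $X^k$ by $|f|_\gamma^kX^k$ changes neither the solutions nor the approximations defined below. **We therefore assume $|f|_\gamma=1$.** Undoing this substitution gives the statements in the form of [14]. A tilde marks a second set of data, normalised in the same way.

### Euler coefficients

Define maps $\Psi_a:U\to\bigoplus_{k=0}^N U^{\otimes k}$, linear in the tensor $a$ over $V$ of degree at most $N$, by
$$\Psi_1=1,\qquad \Psi_{va}=f_v\Psi_a+D\Psi_a\cdot f_v\quad(v\in V).$$
If $a$ has degree $k\ge1$, then $\Psi_a$ has components only in degrees $1,\dots,k$, and
$$|\Psi_a|_{1+\beta_k}\le\Lambda|a|,\qquad |\Psi_a-\tilde\Psi_a|_{\beta_k}\le\Lambda|f-\tilde f|_{\gamma-1}|a|.\tag{1}$$

Indeed, $\Psi_{v_1\cdots v_k}$ is a sum of multilinear products of derivatives of $f_{v_1},\dots,f_{v_k}$ of order at most $k-1$. The product rule gives (1) with $\prod|v_i|$ in place of $|a|$, and with $\Lambda$ depending only on $N$. This proves (1) for the projective norms on $V^{\otimes k}$.

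For other norms on $V^{\otimes k}$, (1) is a compatibility assumption, and our constants also depend on $\Lambda$. Such bounds are used tacitly in [14]. Section 8 shows that the theorem is false without an assumption of this kind. The admissible norms on $U^{\otimes k}$ are arbitrary.

For $x\in U$ and $y\in\mathcal T(U)$, put
$$F^x_a(y)=y\,\Psi_a(x+y^1).$$
Then $F^x_1=\mathrm{id}$ and $F^x_{va}=DF^x_a\cdot F^x_v$. Thus $F^x_a$ is the map written $F(f(\cdot+x))^{\circ k}(a)(\mathrm{Id})$ in [14].

For $g\in\mathcal G(V)$, the *Euler step* is $\Psi_g(x)=F^x_g(1)$. The *log-ODE step* is $\Phi_g(x)=z_1$, where
$$\dot z_\tau=F^x_{\log g}(z_\tau),\qquad z_0=1.\tag{2}$$

### Solutions

For $Y:[0,T]\to\mathcal T(U)$, let
$$\rho_{st}=Y_{st}-\Psi_{X_{st}}(Y^1_s).$$
We call $Y$ a *solution* of $dY=f(Y)\,dX$ if $\sum_i|\rho_{t_it_{i+1}}|\to0$ as the mesh of the partition tends to zero. This is the definition of [14], with the scalar term $1$ of the Euler step, omitted there, restored.

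**Theorem A.** *For each $\xi\in\mathcal G(U)$ there is exactly one solution with $Y_0=\xi$. It is continuous. Both $Y$ and the solutions of (2) take values in $\mathcal G(U)$. With $\omega=\omega(s,t)=\|X\|^p_{p,[s,t]}$,*
$$\|Y\|_{p,[s,t]}\le C_p(\omega^{1/p}\vee\omega),\tag{3}$$
$$|Y_{st}-\Psi_{X_{st}}(Y_s^1)|+|Y_{st}-\Phi_{X_{st}}(Y_s^1)|\le C_p\begin{cases}\omega^\kappa,&\omega\le1,\\ \omega^N,&\omega\ge1.\end{cases}\tag{4}$$

For two sets of data, put $\omega(s,t)=\|X\|^p_{p,[s,t]}+\|\tilde X\|^p_{p,[s,t]}$ and
$$d^n_{st}(X,\tilde X)=\sup_P\Big(\sum_i|X^n_{t_it_{i+1}}-\tilde X^n_{t_it_{i+1}}|^{p/n}\Big)^{n/p}.$$
Define $d^{n,\alpha}_{st}$ in the same way, using only partitions of $[s,t]$ with every $\omega(t_i,t_{i+1})\le\alpha$. Let $\omega^\alpha(s,t)$ be the supremum of $\sum_i\omega(t_i,t_{i+1})$ over those partitions.

**Theorem B.** *Let $\alpha\in(0,1]$, $W=\omega^\alpha(s,t)$ and $\eta_s=|Y^1_s-\tilde Y^1_s|+|f-\tilde f|_{\gamma-1}$. For $1\le k\le N$,*
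$$d^k_{st}(Y,\tilde Y)\le C_{p,\gamma}\,e^{C_{p,\gamma}W/\alpha}\Big(W^{k/p}\eta_s+\sum_{n=1}^NW^{(k-n)^+/p}\,d^{n,\alpha}_{st}(X,\tilde X)\Big).$$

## 3. Lie elements

**Lemma 1.** *Write $F=F^x$. If $\ell\in\mathfrak g(V)$ and $a$ are homogeneous and $\deg\ell+\deg a\le N$, then*
$$DF_a\cdot F_\ell=F_{\ell a}.$$
*Moreover, $\Psi_\ell$ takes values in $\mathfrak g(U)$, and (2) has a unique global solution, which lies in $\mathcal G(U)$.*

*Proof.* By linearity and (1), it suffices to prove the first two claims for words $a$ and nested brackets $\ell$. They hold for $\ell\in V$. Suppose they hold for $\ell$. By the symmetry of $D^2F_a$,
$$F_{[v,\ell]a}=D(DF_a\cdot F_\ell)\cdot F_v-D(DF_a\cdot F_v)\cdot F_\ell=DF_a\cdot(DF_\ell\cdot F_v-DF_v\cdot F_\ell).$$
Taking $a=1$ identifies the last parenthesis with $F_{[v,\ell]}$. Evaluating it at $y=1$ gives
$$\Psi_{[v,\ell]}=[f_v,\Psi_\ell]+D\Psi_\ell\cdot f_v-Df_v\cdot\Psi_\ell^1,$$
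where the bracket is the pointwise tensor commutator. Every term lies in $\mathfrak g(U)$. This completes the induction.

In (2), $z^1$ solves an autonomous ODE with a bounded Lipschitz field. Given $z^1$, the equation is linear: $\dot z=z\lambda_\tau$, where $\lambda_\tau=\Psi_{\log g}(x+z^1_\tau)\in\mathfrak g(U)$. Approximating $\lambda$ uniformly by step functions shows that $z_\tau$ is a limit of products of exponentials of Lie elements. Hence $z_\tau\in\mathcal G(U)$. ∎

## 4. The a priori estimate

We isolate the properties that will survive doubling. A *system* with exponent $\sigma\in(0,1]$ and constant $M$ consists of the following.

- A graded associative algebra $A=\mathbb R1\oplus A_1\oplus\dots\oplus A_N$, in which products of degree above $N$ vanish. Its components are normed, with $|1|=1$ and $|ab|\le2|a||b|$ for homogeneous $a,b$.
- A graded subspace $\mathfrak g\subset A_1\oplus\dots\oplus A_N$.
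- A closed affine subspace $E$ of a Banach space, a point $o\in E$, and the ball $B=\{y\in E:|y-o|<1\}$.
- Maps $F_a$ on $E$, linear in $a\in A$, such that $F_1=\mathrm{id}$ and $F_a$ is a $C^1$ vector field on $E$ when $a$ has positive degree.

We require two axioms.

**(S1)** $DF_a\cdot F_\ell=F_{\ell a}$ for homogeneous $\ell\in\mathfrak g$ and $a\in A$ with $\deg\ell+\deg a\le N$.

**(S2)** For $a\in A_k$, $k\ge1$, and $y,z\in B$,
$$|F_a(y)|\le M|a|,\qquad |F_a(y)-F_a(z)|\le M|a|\,|y-z|^{\sigma_k}.$$

By Lemma 1 and (1), the maps $F^x_a$ on $E=\mathcal T(U)$, with $o=1$ and $\mathfrak g=\mathfrak g(V)$, form a system with exponent $1$. Its constant depends only on $\Lambda$. We call it the *single system*.

In this section, $C$ and $r_0$ depend only on $N$ and $M$.

**Lemma 2 (one step).** *There is $r_0\in(0,1]$ with the following property. Let $g=\exp\ell$, with $\ell\in\mathfrak g$ and $|g^k|\le r^k$ for all $k$, where $r\le r_0$. Let $|y-o|\le\frac12$. Then the solution of $\dot z=F_\ell(z)$, $z_0=y$, stays in $B$ up to time $1$, and*
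$$|F_a(z_1)-F_{ga}(y)|\le C|a|\,r^{N+\sigma-k}\qquad(a\in A_k,\ 0\le k\le N).$$

*Proof.* The series for the logarithm gives $|\ell^i|\le Cr^i$, so $|F_\ell|\le Cr$ on $B$. For small $r_0$, the solution therefore stays in $B$ and satisfies $|z_\tau-y|\le Cr$. If $k=N$, then $ga=a$ and the claim follows from (S2).

For $k<N$, put $b=b_\tau=\exp((1-\tau)\ell)\,a$. Then $\dot b=-\ell b$. The components $b^j$ vanish for $j<k$, and $|b^j|\le C|a|r^{j-k}$ otherwise. The function
$$\psi(\tau)=\sum_{j<N}F_{b^j}(z_\tau)+F_{b^N}(y)$$
runs from $F_{ga}(y)$ to $F_a(z_1)$. By (S1), the terms of degree below $N$ in its derivative cancel, leaving
$$\dot\psi=\sum_{\substack{j<N\\ i+j>N}}(DF_{b^j}\cdot F_{\ell^i})(z_\tau)+F_{(\ell b)^N}(z_\tau)-F_{(\ell b)^N}(y).$$
In the sum $1\le j<N$, so (S2) bounds it by $C|a|r^{N+1-k}$. The last difference is at most $C|a|r^{N-k}r^\sigma$. ∎

**Lemma 3 (a priori estimate).** *Suppose $\theta=(N+\sigma)/p>1$. There are $\delta,K>0$, depending only on $p,\sigma,M$, with the following property.*

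*Let $P=\{t_0<\dots<t_m\}$. For times in $P$, let $\omega\ge0$ be superadditive, and let $X_{st}\in\exp\mathfrak g$ satisfy $X_{su}X_{ut}=X_{st}$ and $|X^k_{st}|\le\omega(s,t)^{k/p}$. Given any $y:P\to E$ with $y_{t_0}=o$, set*
$$R_{st}=y_t-F_{X_{st}}(y_s),\qquad e(s,t)=\sum_{s\le t_i<t}|R_{t_it_{i+1}}|,\qquad w=\omega+e.$$
*If $w(t_0,t_m)\le\delta$, then for all $s\le t$ in $P$,*
$$|y_t-o|\le\tfrac12,\qquad |R_{st}|\le e(s,t)+Kw(s,t)^\theta.\tag{5}$$

*Proof.* The constant $K$ is found below and does not depend on $\delta$. Choose $\delta\le r_0^p$ such that $K\delta^{\theta-1}\le1$ and $2\delta+NM\delta^{1/p}\le\frac12$. Then the second inequality in (5) implies $|R_{st}|\le2w(s,t)$. For $s=t_0$ it also implies the first inequality, by (S2).

We induct on the right endpoint, the case $t=t_0$ being trivial. Suppose (5) holds whenever $t<t^*$. Take $s<u<t\le t^*$ and put $r=w(s,t)^{1/p}$. Let $z_1$ be given by Lemma 2 for $g=X_{su}$ and starting point $y_s$. That lemma with $a=1$ gives
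$$|y_u-z_1|\le|R_{su}|+Cr^{N+\sigma}\le2r^p+Cr^{N+\sigma}\le Cr^N.$$
For $k\ge1$ we have $N\sigma_k\ge N+\sigma-k$. Hence (S2) and Lemma 2 give
$$|F_a(y_u)-F_{X_{su}a}(y_s)|\le C|a|\,r^{N+\sigma-k}\qquad(a\in A_k).$$
Since $X_{st}=X_{su}X_{ut}$, it follows that
$$|R_{st}-R_{su}-R_{ut}|=\Big|\sum_{k=1}^N\big(F_{X^k_{ut}}(y_u)-F_{X_{su}X^k_{ut}}(y_s)\big)\Big|\le C_1w(s,t)^\theta,\tag{6}$$
where $C_1$ depends only on $N$ and $M$.

Now delete the interior points of $P\cap[s,t^*]$ one at a time. When $j$ of them remain, superadditivity provides one whose neighbours $u^\pm$ satisfy $w(u^-,u^+)\le2w(s,t^*)/j$. By (6), deleting it changes the sum of $R$ over consecutive points by at most $C_1(2w(s,t^*)/j)^\theta$. Summing over $j$ proves (5) at $t^*$, with $K=C_1\sum_{j\ge1}(2/j)^\theta$. ∎

We call $e(t_0,t_m)$ the *error* of $y$ on $P$. Suppose $y$ is defined on a whole interval $[s,t]$, starts at $o$, and has arbitrarily small error on suitable partitions of $[s,t]$. Then (5) gives
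$$|R_{st}|\le K\omega(s,t)^\theta\qquad\text{provided }\omega(s,t)<\delta.\tag{7}$$

## 5. Doubling

For $\varepsilon>0$, give pairs of tensors the norm
$$|(a,\tilde a)|_\varepsilon=\max\big(|a|,\ |\tilde a|,\ |a-\tilde a|/\varepsilon\big).$$
Use this norm both on $A_k=V^{\otimes k}\times V^{\otimes k}$, $k\ge1$, and on the ambient space of $E=\mathcal T(U)\times\mathcal T(U)$. Multiply componentwise, with unit $(1,1)$. Put
$$\mathfrak g=\mathfrak g(V)\times\mathfrak g(V),\qquad o=(1,1),\qquad \mathbf F_{(a,\tilde a)}(y,\tilde y)=\big(F^x_a(y),\tilde F^{\tilde x}_{\tilde a}(\tilde y)\big).$$

**Lemma 4.** *If $\varepsilon\ge\eta:=|x-\tilde x|+|f-\tilde f|_{\gamma-1}$, these data form a system with exponent $\beta$. Its constant depends only on $\Lambda$, and in particular not on $\varepsilon$.*

We call it the *doubled system*. Lemma 3 applies to it, because $N+\beta>p$.

*Proof.* The product inequality follows from $ab-\tilde a\tilde b=(a-\tilde a)b+\tilde a(b-\tilde b)$. Axiom (S1) holds componentwise. By (1) and the mean value inequality,
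$$|\Psi_a(x+\cdot)-\tilde\Psi_{\tilde a}(\tilde x+\cdot)|_{\beta_k}\le C\big(|a-\tilde a|+\eta|\tilde a|\big)\qquad(a,\tilde a\in V^{\otimes k}).\tag{8}$$

To prove (S2), let $|(a,\tilde a)|_\varepsilon\le1$, and write $H=F^x_a$ and $\tilde H=\tilde F^{\tilde x}_{\tilde a}$. By (1) and (8), the maps
$$H,\qquad \tilde H,\qquad DH,\qquad (H-\tilde H)/\varepsilon$$
are bounded and $\beta_k$-Hölder on $\{|y-1|<1\}$, with constants $C$. It remains to control
$$\frac{H(y)-\tilde H(\tilde y)}{\varepsilon}=\int_0^1DH\big(\tau y+(1-\tau)\tilde y\big)\,d\tau\cdot\frac{y-\tilde y}{\varepsilon}+\frac{H-\tilde H}{\varepsilon}(\tilde y).$$
On the ball $B$ of the norm $|\cdot|_\varepsilon$, the functions $y-1$, $\tilde y-1$ and $(y-\tilde y)/\varepsilon$ are bounded by $1$ and are $1$-Lipschitz. So the right side is bounded and $\beta_k$-Hölder on $B$, with constant $C$. ∎

## 6. Proof of Theorem A

Call $Y$ a *weak solution* if $\sum_i|\rho_{t_it_{i+1}}|\to0$ along the partitions directed by inclusion. Every solution is a weak solution. Weak solutions can be restricted to subintervals and concatenated.

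Weak solutions are also bounded. Choose a partition all of whose refinements have sum at most $1$. For $t\in[t_i,t_{i+1}]$ we then have $Y_t=Y_{t_i}(\Psi_{X_{t_it}}(Y^1_{t_i})+\rho_{t_it})$ with $|\rho_{t_it}|\le1$.

Given an initial time $s_0$, put $x=Y^1_{s_0}$ and $y_t=Y_{s_0t}$. In the single system $F^x$,
$$R_{st}=y_s\,\rho_{st}.\tag{9}$$
So if $Y$ is a weak solution, the error of $y$ tends to zero under refinement.

**Step 1: local bounds.** Let $Y$ be a weak solution. Apply (7) to the single system with $s_0=s$, and then Lemma 2 with $a=1$. We obtain $c_p\in(0,1]$ such that, when $\omega=\omega(s,t)\le c_p$,
$$|\rho_{st}|+|Y_{st}-\Phi_{X_{st}}(Y^1_s)|\le C_p\,\omega^\kappa,\qquad |Y^k_{st}|\le C_p\,\omega^{k/p}.\tag{10}$$
The last bound holds because level $k$ of $\Psi_{X_{st}}$ involves only the $X^n_{st}$ with $n\ge k$. Since $\kappa>1$, every weak solution is a continuous solution.

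It now suffices to prove existence and uniqueness of weak solutions on an interval $I$ for which $\omega(I)$ is small in terms of $p$ and $\gamma$. Let $\xi$ be the initial value on $I$, and let $x=\xi^1$.

**Step 2: uniqueness.** Let $\delta$ be the constant of Lemma 3 for the doubled system, and assume $\omega(I)\le\delta/2$. We claim:

> **(C)** Let $0<\varepsilon\le1$. If two sequences on a partition of $I$ start at $1$, and their errors for $F^x$ sum to at most $\varepsilon\delta/2$, then they differ by at most $\varepsilon$ at every point.

To see this, use the doubled system with $\tilde f=f$, $\tilde x=x$ and driver $(X,X)$. The pair of sequences has error at most $\delta/2$ in $|\cdot|_\varepsilon$. By Lemma 3 it stays in $B$, which proves (C).

By (9), two weak solutions with the same initial value satisfy the hypothesis of (C) for every $\varepsilon$, on a partition containing any prescribed time. Hence they coincide.

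**Step 3: existence.** For a partition $P$ of $I$, let $y^P_{t_0}=1$. Obtain $y^P_{t_{i+1}}$ from $y^P_{t_i}$ by following the field $F^x_{\log X_{t_it_{i+1}}}$ for unit time. This multiplies $y^P_{t_i}$ on the right by a log-ODE step, so $y^P$ lies in $\mathcal G(U)$ by Lemma 1.

Suppose $|y^P_{t_i}-1|\le\frac12$ for $i\le j$. Lemma 2 gives $|R_{t_it_{i+1}}|\le C\omega(t_i,t_{i+1})^\kappa$ for $i\le j$, so the error up to $t_{j+1}$ is at most $C\omega(I)^\kappa$. As $\omega(I)$ is small, Lemma 3 gives $|y^P_{t_{j+1}}-1|\le\frac12$. By induction and (5),
$$|y^P_t-1|\le\tfrac12,\qquad |y^P_t-F^x_{X_{st}}(y^P_s)|\le C\omega(s,t)^\kappa\qquad(s\le t\text{ in }P).\tag{11}$$

Fix a partition $P_0=\{u_i\}$. For every $P\supset P_0$, the restriction of $y^P$ to $P_0$ has error at most $C\sum_i\omega(u_i,u_{i+1})^\kappa$. This tends to zero with the mesh of $P_0$. By (C), the net $(y^P_t)_{P\ni t}$ is Cauchy for each $t\in I$.

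Its limit $y_t$ lies in $\mathcal G(U)$ and satisfies (11) on all of $I$. In particular $|y_s^{-1}|\le2$. By (9), $Y=\xi y$ is a weak solution.

**Step 4: large intervals.** Suppose $\omega=\omega(s,t)\ge c_p$. Cut $[s,t]$ into $m\le2\omega/c_p$ pieces on which (10) holds. Level $k$ of the product of their increments has at most $m^k$ terms, each bounded by $C_p$. Hence $|Y^k_{st}|\le C_p\omega^k$.

Together with (10), this shows that on every interval
$$\Big(\sum_{k=1}^N|Y^k_{st}|^{1/k}\Big)^p\le C_p\,\omega\,(1\vee\omega^{p-1}).$$
The right side is superadditive, which gives (3).

For $\omega\ge c_p$, both $\Psi_{X_{st}}$ and $\Psi_{\log X_{st}}$ are bounded by $C_p\omega$. In the proof of Lemma 1, $\lambda$ has no scalar component, so $z_1$ is the sum of the iterated integrals of $\lambda$ of orders $0,\dots,N$. Thus $Y_{st}$, $\Psi_{X_{st}}$ and $\Phi_{X_{st}}$ are each bounded by $C_p\omega^N$. With (10), this gives (4).

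Steps 1 and 4 use only the single system, so their constants do not depend on $\gamma$. ∎

## 7. Proof of Theorem B

Constants now depend on $p$ and $\gamma$. Write $d^n_{uv}=d^n_{uv}(X,\tilde X)$, and note that $(d^n_{uv})^{p/n}$ is superadditive.

**Step 1: small intervals.** We show that there is $c\in(0,1]$ such that, when $\omega=\omega(s,t)\le c$,
$$|Y^k_{st}-\tilde Y^k_{st}|\le C\Big(\omega^{k/p}\eta_s+\sum_n\omega^{(k-n)^+/p}d^n_{st}\Big).\tag{12}$$
We may assume $\omega>0$. Choose any
$$\varepsilon>\eta_s+\sum_n\omega^{-n/p}d^n_{st},$$
and put
$$\hat\omega(u,v)=\omega(u,v)+\sum_n(d^n_{uv}/\varepsilon)^{p/n}.$$
Then $\hat\omega$ is superadditive, $|(X^n_{uv},\tilde X^n_{uv})|_\varepsilon\le\hat\omega(u,v)^{n/p}$, and $\hat\omega(s,t)\le(N+1)\omega$.

For small $c$, apply (7) to the doubled system with $x=Y^1_s$, $\tilde x=\tilde Y^1_s$, driver $(X,\tilde X)$, bound $\hat\omega$, and path $u\mapsto(Y_{su},\tilde Y_{su})$. Its error tends to zero by (9). We obtain
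$$|\rho_{st}-\tilde\rho_{st}|\le C\varepsilon\,\omega^{(N+\beta)/p}\le C\varepsilon\,\omega^{N/p}.$$
Let $\varepsilon$ decrease to its lower bound. The result is dominated by the right side of (12), since $N-n\ge(k-n)^+$.

By (8), the level $k$ components of the two Euler steps differ by at most $C\sum_{n\ge k}(d^n_{st}+\eta_s\omega^{n/p})$. Adding the two estimates proves (12).

**Step 2: concatenation.** Cut $[s,t]$ into consecutive intervals $I_1,\dots,I_m$ with $\omega(I_j)\le\alpha\wedge c$, and with equality for $j<m$. This partition and its refinements are allowed in the definitions of $W$ and of $d_n:=d^{n,\alpha}_{st}(X,\tilde X)$. Therefore, with $r=(W\wedge1)^{1/p}$,
$$m\le1+\frac{W}{c\alpha},\qquad \omega(I_j)\le r^p,\qquad d^n_{I_j}\le d_n.$$
Set
$$Q_k=r^k\eta_s+\sum_nr^{(k-n)^+}d_n.$$
It suffices to prove $d^k_{st}(Y,\tilde Y)\le C^mQ_k$.

Iterating (12) with $k=1$ gives
$$\sup_{u\in[s,t]}\eta_u\le C^m\Big(\eta_s+\sum_nd_n\Big).$$
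Insert this into (12) on subintervals of $I_j$. The $(p/k)$-th power of each resulting term is superadditive. For the terms with $n<k$ this follows from Hölder's inequality; the others are powers, with exponent at least $1$, of superadditive functions. Hence
$$d^k_{I_j}(Y,\tilde Y)\le C^mQ_k.\tag{13}$$

For any $[u,v]\subset[s,t]$, write $Y_{uv}$ and $\tilde Y_{uv}$ as products of at most $m$ increments over subintervals of the $I_j$. At level $i$, these factors are bounded by $Cr^i$, by Theorem A. Their differences are bounded by $C^mQ_i$, by (13). Expanding the products and using $r^{k-i}Q_i\le Q_k$, we get
$$|Y^k_{uv}-\tilde Y^k_{uv}|\le m^kC^mQ_k.\tag{14}$$

In any partition of $[s,t]$, fewer than $m$ intervals fail to lie in a single $I_j$. Use (14) for those and (13) for the rest. This gives $d^k_{st}(Y,\tilde Y)\le2m^{k+1}C^mQ_k$, which is the required bound after enlarging $C$. ∎

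## 8. Why a convention on tensor norms is needed

This example is not used in the proofs. It shows that (3), with a constant depending only on $p$, cannot hold for all admissible norms on $V^{\otimes k}$.

Take $p=2$, $\gamma=3$ and Euclidean $V=\mathbb R^{2n}$, with the injective norm on $V^{\otimes2}$. The element $\ell=\sum_{i=1}^n[e_i,e_{n+i}]$ has norm $1$. So $X_t=\exp(t\ell)$ has $\|X\|_{2,[0,1]}=1$. On $U=V\oplus\mathbb R$, let
$$f_v(u,h)=\Big(v,\ \frac{\sum_{i=1}^nu_iv_{n+i}}{1+|u|^2}\Big).$$
Then $|f|_3$ is bounded independently of $n$, while $\Psi^1_\ell(0,h)=(0,n)$.

The solution started at $1$ is the integral curve of $F^0_\ell$, and its first level is $(0,nt)$. Thus $\|Y\|_{2,[0,1]}\ge n$, although $|f|_3\|X\|_{2,[0,1]}$ stays bounded. The dependence on $\Lambda$ for non-projective norms therefore cannot be dropped.

## References

1. L. Agabiti, A. Bonicelli, L. Zambotti, *Remainders of generalised Taylor expansions and a priori bounds for rough differential equations*, arXiv:2607.18635.
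2. I. Bailleul, *Flows driven by rough paths*, arXiv:1203.0888.
3. I. Bailleul, *Flows driven by Banach space-valued rough paths*, arXiv:1309.6082.
4. I. Bailleul, M. Gubinelli, *Unbounded rough drivers*, arXiv:1501.02074.
5. H. Boedihardjo, X. Geng, *Lipschitz-stability of controlled rough paths and rough differential equations*, arXiv:2009.13084.
6. Y. Boutaib, L. G. Gyurkó, T. Lyons, D. Yang, *Dimension-free Euler estimates of rough differential equations*, Rev. Roumaine Math. Pures Appl. 59 (2014).
7. A. Brault, A. Lejay, *The non-linear sewing lemma II: Lipschitz continuous formulation*, arXiv:1810.11988.
8. A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, arXiv:0710.0772.
9. P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
10. A. Gupta, *A direct approach to rough paths in time-weighted Besov spaces*, arXiv:2609.28548.
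11. A. Lejay, *Constructing general rough differential equations through flow approximations*, arXiv:2006.10309.
12. T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoamericana 14 (1998), 215–310.
13. T. Lyons, M. Caruana, T. Lévy, *Differential Equations Driven by Rough Paths*, Lecture Notes in Mathematics 1908, Springer, 2007.
14. T. Lyons, D. Yang, *Rough differential equation in Banach space driven by weak geometric p-rough path*, arXiv:1402.2900.
15. L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936), 251–282.
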